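\documentclass[10pt,a4paper,onecolumn]{IEEEtran}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\def\EE{\mathbb E}
\def\PP{\mathbb P}
\newtheorem{stat}{Statement}[section]
\newtheorem{thm}[stat]{Theorem}
\newtheorem{lem}[stat]{Lemma}
\newtheorem{prop}[stat]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[stat]{Remark}

\begin{document}

\title{A Short Proof of the Broadcast Capacity Scaling\\of Large Wireless Networks at Low SNR}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\thispagestyle{plain}
\pagestyle{plain}

\begin{abstract}
We consider $n$ nodes placed at random in a square of area $n$, each of which has power $P$ and sends a message to all the others over line-of-sight channels. According to a theorem of Haddad and L\'ev\^eque, the broadcast capacity of this network is $\sqrt n\,P$ up to factors $n^{\pm\epsilon}$ when $P=O(n^{-1/2})$. We give a short proof of both bounds. For the lower bound, the message is relayed from a disc whose radius doubles at each round. The sectors of the disc transmit with random signs, so no estimate of the interference is needed. The upper bound comes from a single Fourier integral in polar coordinates. The argument also sharpens the theorem: it determines the capacity up to a constant factor when $P\le n^{-1/2}/\log n$, and up to a factor $\log n$ in the rest of the range.
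\end{abstract}

\begin{IEEEkeywords}
wireless networks, broadcast capacity, low SNR, distributed beamforming, Fourier transform
\end{IEEEkeywords}

%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
Scaling laws for wireless networks were first studied for traffic between pairs of nodes \cite{GK}. In the broadcast problem, every message is wanted by the whole network, so any node that has decoded it may help to pass it on \cite{SG}. Such help matters most when power is scarce, since relays that align their phases deliver much more power than relays that do not. Merzakreeva, L\'ev\^eque and \"Ozg\"ur exploited this effect under line-of-sight (LOS) propagation, first on a line \cite{MLO1} and then for unicast traffic in the plane \cite{MLO2}.

Haddad and L\'ev\^eque \cite{HL} considered the broadcast capacity $C_n$ of a planar LOS network of unit density, with power $P$ per node. Their main result is that for every $\epsilon>0$ and $P=O(n^{-1/2})$,
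\begin{equation}\label{eq:HL}
C_n=\Omega\big(n^{1/2-\epsilon}P\big)\qquad\text{and}\qquad C_n=O\big(n^{1/2+\epsilon}P\big)
\end{equation}
with high probability. Their lower bound uses back-and-forth amplification between many pairs of clusters, and requires control of both the interference between pairs and the accumulated noise. Their upper bound passes through the spectral norm of the channel matrix. This norm is estimated by the moment method on thin blocks, followed by a block Ger\v{s}gorin inequality and a recursion over scales. Their extension to other densities \cite{HL2} follows the same plan, and we know of no other proof of \eqref{eq:HL}.

We prove here that there are absolute constants $c_1,c_2>0$ such that, with high probability,
\begin{equation}\label{eq:main}
c_1\min\Big\{\sqrt n\,P,\ \frac1{\log n}\Big\}\ \le\ C_n\ \le\ c_2\sqrt n\,P\qquad\text{for all }P>0 .
\end{equation}
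This contains \eqref{eq:HL}, and gives $C_n=\Theta(\sqrt n\,P)$ when $P=n^{-\gamma}$ with $\gamma>1/2$.

In our scheme, the nodes in a disc around the source decode the message and retransmit it in phase with a wave leaving the source. For each receiver in a surrounding ring, one thin sector of the disc supplies enough power by itself. The other sectors could cancel this signal, but they cannot cancel both the signal and its negative. Giving the sectors independent signs therefore settles the question of interference in one line. Several ingredients come from earlier work. A growing disc of phase-synchronized relays is used by Schindelhauer, Oak and Janson \cite{SOJ}, who count the rounds needed to spread an unmodulated carrier from the center of a network of density $\Omega(\log n)$. The coherence of a cluster of length $\rho$ and width $\sqrt\rho$ is the basis of \cite{MLO2,HL}. Random phases at cooperating transmitters are a known source of diversity \cite{SS,JC}. Here we randomize whole sectors, which preserves the beamforming gain within each of them.

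For the upper bound, we spread each node over a small disc, a device familiar from the large sieve \cite{Mont}. The channel matrix then becomes a convolution, whose norm is the maximum of a Fourier transform. The Fourier description of the free-space kernel on a plane is classical (Weyl's plane-wave expansion), and it is used in quantum optics for the related question of the largest decay rate of an atomic array \cite{Mok}. We also correct one point in \cite{HL}. The norm estimate of \cite[Proposition IV.2]{HL} does not hold as stated, because a few pairs of nodes are extremely close to each other (Remark \ref{rem:close}). We prove that it holds once the entries of close pairs are removed, and that this is enough to bound the capacity of the unmodified network.

Section \ref{sec:model} fixes the model. The lower and upper bounds in \eqref{eq:main} are proved in Sections \ref{sec:scheme} and \ref{sec:opt}, and the lemmas in the Appendix. The only outside results used are Shannon's random coding theorem, Fano's inequality, Plancherel's theorem and the Azuma--Hoeffding inequality.

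%%%%%%%%%%%%%%%%%%%%%%%%
\section{Model}\label{sec:model}
We use the model and the units of \cite{HL}, in which the wavelength and the noise power equal $1$. The positions $z_1,\dots,z_n$ of the nodes are independent and uniform in $Q=[0,\sqrt n]^2$, and $r_{jk}=|z_j-z_k|$. In time slot $m$, node $k$ sends $X_k[m]\in\mathbb C$ and node $j$ observes
$$
Y_j[m]=\sum_{k=1}^n h_{jk}X_k[m]+Z_j[m],\qquad h_{jk}=\frac{e^{2\pi i r_{jk}}}{r_{jk}}\quad(j\ne k),\qquad h_{jj}=0,
$$
where the $Z_j[m]$ are i.i.d.\ $\mathcal{CN}(0,1)$. We write $H=(h_{jk})$. The positions do not change over time, and the code may depend on them. The expected power of each node, averaged over the length of the code, is at most $P$. As in \cite{HL}, a node may thus save energy by staying silent.

The nodes hold independent uniform messages of $R_n/n$ bits per slot each. The broadcast rate $R_n$ is achievable if all nodes can decode all messages with an error probability that vanishes as the length of the code grows. The broadcast capacity $C_n$ is the supremum of the achievable rates.

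An event concerning the positions holds \emph{with high probability} if its probability is $1-O(n^{-p})$ for every $p>0$. We write $A\lesssim B$ or $B\gtrsim A$ if $A\le cB$ for an absolute constant $c$. Throughout, $n$ is large and $\log$ is the natural logarithm.

%%%%%%%%%%%%%%%%%%%%%%%%
\section{Sector Beamforming Strategy}\label{sec:scheme}
Let $\mathcal D$ be the set of those radii $n^{1/4},2n^{1/4},4n^{1/4},\dots$ that are at most $\sqrt n$. For each node $s$ and each $\rho\in\mathcal D$, cut the disc of radius $\rho$ around $z_s$ into $\lceil32\sqrt\rho\,\rceil$ equal \emph{sectors}, starting from the horizontal direction. The center belongs to no sector. The angle $\alpha$ and the area of a sector satisfy
\begin{equation}\label{eq:sector}
\alpha\le\frac1{5\sqrt\rho},\qquad \text{area}\ge\frac{\rho^{3/2}}{11}.
\end{equation}
When $s$ and $\rho$ are fixed, $\mathcal T_l$ denotes the set of nodes in the $l$-th sector.\\

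\textbf{Scheme Description.} The sources are served one after the other. The message of source $s$ is spread in rounds of $T$ slots. Each round has a codebook and sequences of signs $\sigma_l[m]\in\{-1,1\}$, which are known to all nodes and are chosen in Lemma \ref{lem:signs}. We write $U[1],\dots,U[T]$ for the codeword of the message in the current round.\\

\textbf{Phase 1. Direct Transmission.} During one round, the source sends $2n^{1/4}\sigma_1[m]U[m]$. The nodes within distance $2n^{1/4}$ of the source decode.\\

\textbf{Phase 2. Doubling the Radius.} There is one round for each $\rho\in\mathcal D$, in increasing order. When it begins, the nodes within distance $2\rho$ of the source have decoded. For every $l$, each node $k\in\mathcal T_l$ sends
$$
X_k[m]=\frac{220}{\sqrt\rho}\,e^{2\pi i r_{ks}}\,\sigma_l[m]\,U[m],
$$
and the nodes $j$ with $2\rho<r_{js}\le4\rho$ decode. The last radius exceeds $\sqrt n/2$ and $Q$ has diameter $\sqrt{2n}$, so every node is reached.\\

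In both phases, a decoding node observes
\begin{equation}\label{eq:round}
Y_j[m]=\Big(\sum_l\sigma_l[m]\,a_{jl}\Big)U[m]+Z_j[m].
\end{equation}
In Phase 1 there is a single coefficient, $a_{j1}=2n^{1/4}h_{js}$, and its modulus is at least $1$. In Phase 2,
\begin{equation}\label{eq:ajl}
a_{jl}=\frac{220}{\sqrt\rho}\sum_{k\in\mathcal T_l}\frac{e^{2\pi i(r_{jk}+r_{ks})}}{r_{jk}}.
\end{equation}

\begin{thm}\label{thm:lower}
With high probability, for every $P>0$, the scheme achieves a broadcast rate
$$
R_n\gtrsim\min\Big\{\sqrt n\,P,\ \frac1{\log n}\Big\}.
$$
In particular, for every $\epsilon>0$, it achieves $R_n=\Omega(n^{1/2-\epsilon}P)$ if $P=O(n^{-1/2})$, and $R_n=\Omega(n^{-\epsilon})$ if $P=\Omega(n^{-1/2})$.
\end{thm}

The randomness of the positions enters the proof only through the following count.

\begin{lem}\label{lem:count}
With high probability, for every node $s$ and every $\rho\in\mathcal D$, at most $2\pi\rho^2$ other nodes lie within distance $\rho$ of $z_s$, and every sector contained in $Q$ holds at least $\rho^{3/2}/22$ nodes.
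\end{lem}

The next two lemmas say that every receiver hears one strong sector, and that one strong sector is enough.

\begin{lem}\label{lem:beam}
Assume the conclusion of Lemma \ref{lem:count}. If $\rho\in\mathcal D$ and $2\rho<r_{js}\le4\rho$, then the coefficients \eqref{eq:ajl} satisfy $\max_l|a_{jl}|\ge1$.
\end{lem}

\begin{lem}\label{lem:signs}
Suppose that finitely many receivers $j$ observe \eqref{eq:round}, and that $\max_l|a_{jl}|\ge1$ for each of them. There are signs $\sigma_l[m]$ and a codebook of $\lceil2^{T/3}\rceil$ words, each with $\sum_m|U[m]|^2\le T$, such that all these receivers decode a uniform message with probability tending to $1$ as $T\to\infty$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Fix positions for which the conclusion of Lemma \ref{lem:count} holds. By Lemma \ref{lem:beam}, we may use the code of Lemma \ref{lem:signs} in every round. Until the first decoding error, all relays send the correct codeword. The number of rounds does not depend on $T$, so by the union bound every source delivers $T/3$ bits to all nodes with vanishing error probability.

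Serving all $n$ sources takes $nT(1+|\mathcal D|)\lesssim Tn\log n$ slots. During this time, a given node is the source once. For each $\rho\in\mathcal D$, it is a relay only for the sources within distance $\rho$ of it, and there are at most $2\pi\rho^2$ of these. Its total energy is therefore at most
$$
T\Big(4\sqrt n+\sum_{\rho\in\mathcal D}2\pi\rho^2\cdot\frac{220^2}{\rho}\Big)\lesssim T\sqrt n,
$$
because $\sum_{\rho\in\mathcal D}\rho\le2\sqrt n$. After adding silent slots if necessary, the power constraint is met with a total length $\lesssim T\max\{n\log n,\sqrt n/P\}$. Dividing the $nT/3$ bits by this length gives the stated rate.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%
\section{Optimality of the Scheme}\label{sec:opt}
We begin with a bound that holds for any channel matrix. It is the cut-set argument of \cite[Theorem IV.1]{HL}, except that we are free to select the receivers and to weight the transmitters.

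\begin{thm}\label{thm:cut}
Let $S$ be a nonempty set of nodes, and let $w_1,\dots,w_n\ge0$ satisfy $\sum_{j\in S}|(Hx)_j|^2\le\sum_kw_k|x_k|^2$ for all $x\in\mathbb C^n$. Then
$$
C_n\le\frac{3P}{|S|}\sum_{k=1}^nw_k .
$$
\end{thm}

\begin{proof}
Consider codes of length $T$ and broadcast rate $R_n$ with vanishing error probability. Node $j$ recovers the messages $W=(W_1,\dots,W_n)$ from $W_j$ and its observations $Y_j^T$. Writing $\mathsf h$ for differential entropy in bits, we get from Fano's inequality
$$
\frac{n-1}{n}\,TR_n-o(T)\le I(W;Y_j^T\mid W_j)\le\sum_{m=1}^T\big(\mathsf h(Y_j[m])-\mathsf h(Z_j[m])\big)\le\sum_{m=1}^T\log_2\big(1+\EE|(HX[m])_j|^2\big).
$$
The second step holds because conditioning reduces entropy and $Z_j[m]$ is independent of $(W,Y_j^{m-1},X[m])$. The third holds because the Gaussian law maximizes entropy for a given power. Using $\log_2(1+t)\le\frac32t$ and averaging over $j\in S$, we obtain
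$$
\frac12\,TR_n-o(T)\le\frac{3}{2|S|}\sum_kw_k\sum_{m=1}^T\EE|X_k[m]|^2\le\frac{3TP}{2|S|}\sum_kw_k .
$$
Now divide by $T$ and let $T\to\infty$.
\end{proof}

Let $\mu_k$ be the number of nodes within distance $1/4$ of $z_k$, including $k$ itself, and put $\|x\|_\mu^2=\sum_k\mu_k|x_k|^2$. Let $\widetilde H=(\tilde h_{jk})$ be obtained from $H$ by setting to zero the entries with $r_{jk}\le1/4$. The estimate that we need is the following.

\begin{prop}\label{prop:norm}
With high probability, $|y^\dagger\widetilde Hx|\lesssim n^{1/4}\,\|y\|_\mu\|x\|_\mu$ for all $x,y\in\mathbb C^n$.
\end{prop}

Once more, randomness is only used to count nodes.

\begin{lem}\label{lem:crowd}
With high probability, every unit square of the integer grid holds at most $\log n$ nodes, and $\sum_k\mu_k\le3n/2$.
\end{lem}

For $z\in\mathbb R^2$, let $g(z)=e^{2\pi i|z|}/|z|$ if $0<|z|\le2\sqrt n$, and $g(z)=0$ otherwise. This function is integrable, and $h_{jk}=g(z_j-z_k)$. The exponent $1/4$ comes from its Fourier transform $\hat g(\xi)=\int g(z)e^{-2\pi i\xi\cdot z}\,dz$.

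\begin{lem}\label{lem:fourier}
For all $\xi\in\mathbb R^2$, we have $|\hat g(\xi)|\le1+16\,n^{1/4}$.
\end{lem}

Far from the origin, $g$ is locally close to a plane wave. Averaging a plane wave over a disc multiplies it by a number that does not depend on its direction, which leads to the last lemma.

\begin{lem}\label{lem:average}
Let $u,v$ be independent and uniform in the disc $B$ of radius $1/8$ around the origin. For fixed positions, let $F_{jk}=\EE\,g(z_j-z_k+u-v)$. There is an absolute constant $\kappa\ge1/2$ such that
$$
|F_{jk}-\kappa\,\tilde h_{jk}|\lesssim(1+r_{jk})^{-2}\qquad\text{for all }j,k.
$$
\end{lem}

\begin{proof}[Proof of Proposition \ref{prop:norm}]
To a vector $x$, associate the function $f_x=|B|^{-1}\sum_kx_k\mathbf 1_{z_k+B}$. The discs $z_j+B$ and $z_k+B$ meet only if $r_{jk}\le1/4$. Since $2|x_j||x_k|\le|x_j|^2+|x_k|^2$,
$$
\|f_x\|_2^2\le|B|^{-1}\sum_{j,k:\ r_{jk}\le1/4}|x_j||x_k|\le|B|^{-1}\|x\|_\mu^2 .
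$$
By the definition of $F$, Plancherel's theorem and Lemma \ref{lem:fourier},
\begin{equation}\label{eq:F}
|y^\dagger Fx|=\Big|\int\overline{f_y}\,(g*f_x)\Big|\le\|\hat g\|_\infty\|f_y\|_2\|f_x\|_2\lesssim n^{1/4}\,\|y\|_\mu\|x\|_\mu .
\end{equation}
It remains to compare $F$ with $\kappa\widetilde H$. By Lemma \ref{lem:crowd}, the number of nodes $k$ with $t\le r_{jk}<t+1$ is $\lesssim(1+t)\log n$. Summing over the integers $0\le t\le\sqrt{2n}$ gives $\sum_k(1+r_{jk})^{-2}\lesssim\log^2n$ for every $j$. Lemma \ref{lem:average} and the Cauchy--Schwarz inequality then yield
$$
|y^\dagger(F-\kappa\widetilde H)x|\lesssim\sum_{j,k}\frac{|y_j||x_k|}{(1+r_{jk})^2}\lesssim(\log n)^2\,\|y\|\,\|x\|\lesssim n^{1/4}\,\|y\|_\mu\|x\|_\mu .
$$
Together with \eqref{eq:F} and $\kappa\ge1/2$, this proves the proposition.
\end{proof}

\begin{thm}\label{thm:upper}
With high probability, $C_n\lesssim\sqrt n\,P$ for every $P>0$.
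\end{thm}

\begin{proof}
Let $S=\{j:\mu_j=1\}$. By Lemma \ref{lem:crowd}, $\sum_k(\mu_k-1)\le n/2$, so $|S|\ge n/2$. Given $x$, let $y_j=(Hx)_j$ for $j\in S$ and $y_j=0$ otherwise. Then $\|y\|_\mu=\|y\|$. The rows of $H$ and $\widetilde H$ indexed by $S$ coincide, so Proposition \ref{prop:norm} gives
$$
\|y\|^2=y^\dagger\widetilde Hx\lesssim n^{1/4}\,\|y\|\,\|x\|_\mu,\qquad\text{that is,}\qquad\sum_{j\in S}|(Hx)_j|^2\lesssim\sqrt n\sum_k\mu_k|x_k|^2 .
$$
By Theorem \ref{thm:cut}, $C_n\lesssim\sqrt n\,P\,|S|^{-1}\sum_k\mu_k\le3\sqrt n\,P$.
\end{proof}

Theorems \ref{thm:lower} and \ref{thm:upper} together are \eqref{eq:main}.

\begin{rem}\label{rem:close}
Proposition IV.2 of \cite{HL} asserts that $\|H\|^2=O(n^{1/2+\epsilon})$ with high probability. Lemma \ref{lem:crowd} gives $\mu_k\le4\log n$, so Proposition \ref{prop:norm} yields the stronger bound $\|\widetilde H\|^2\lesssim\sqrt n\,\log^2n$ for the truncated matrix. For $H$ itself, the assertion fails for every $\epsilon<1/2$. To see this, fix $0<\eta<1/2$ and divide $Q$ into $q^2$ equal squares, where $q=\lceil n^{1-\eta}\rceil$. The probability that no square holds two nodes is at most $\exp(-n(n-1)/(2q^2))$. Hence, with high probability, two nodes are within distance $\sqrt{2n}/q$ of each other, and
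$$
\|H\|^2\ge\max_{j,k}|h_{jk}|^2\ge\tfrac12\,n^{1-2\eta}.
$$
This is the reason for selecting the receivers in Theorem \ref{thm:cut}.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion}
We have proved the broadcast capacity scaling of Haddad and L\'ev\^eque by elementary means. A phase estimate in a single sector gives the lower bound, and a bound on a single Fourier transform gives the upper bound. The two match up to a constant for $P\le n^{-1/2}/\log n$. Between this value and $P=n^{-1/2}$, they differ by a factor of order at most $\log n$, which is the number of rounds spent on each message.

%%%%%%%%%%%%%%%%%%%%%%%%
\appendix

\begin{proof}[Proof of Lemma \ref{lem:count}]
Condition on $z_s$. The number $N$ of other nodes in a disc or sector of area $A$ is binomial, with mean $\nu\le A$. If the region lies in $Q$, then $\nu=(1-1/n)A\ge0.9A$. We have $\EE\,t^N\le e^{\nu(t-1)}$ for $t>0$. Markov's inequality with $t=2$ gives
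$$
\PP(N\ge2A)\le(e/4)^A\le e^{-A/10},
$$
and for a region in $Q$, the choice $t=1/2$ gives
$$
\PP(N\le A/2)\le2^{A/2}e^{-0.45A}\le e^{-A/10}.
$$
There are $O(n^{5/4})$ discs and sectors in all, and each has area at least $n^{3/8}/11$ by \eqref{eq:sector}. A union bound finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:beam}]
Let $d=r_{js}$. We first find a sector that lies in $Q$ and points almost at $z_j$. Since $Q$ contains a disc of diameter $\sqrt n$, it contains a point $z$ at distance at least $\sqrt n/2$ from the line through $z_s$ and $z_j$. The triangle $z_sz_jz$ lies in $Q$. Its angles at $z_s$ and $z_j$ have sine at least $(\sqrt n/2)/\sqrt{2n}>1/3$, so they exceed $2\alpha$. It therefore contains an isosceles triangle with base $z_sz_j$ and base angles $2\alpha$. As $\rho\le d/2$, the latter contains a circular wedge with apex $z_s$, radius $\rho$, opening $2\alpha$ and one side along the base. A wedge of opening $2\alpha$ contains a whole sector, say the $l$-th. This sector lies in $Q$, so $|\mathcal T_l|\ge\rho^{3/2}/22$.

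Let $k\in\mathcal T_l$, put $t=r_{ks}\le\rho$, and let $\theta\le2\alpha$ be the angle between $z_k-z_s$ and $z_j-z_s$. The law of cosines reads $r_{jk}^2=(d-t)^2+2dt(1-\cos\theta)$. Since $r_{jk}+d-t\ge2(d-t)\ge d$, we get from \eqref{eq:sector}
$$
0\le r_{jk}+r_{ks}-d=\frac{2dt(1-\cos\theta)}{r_{jk}+d-t}\le t\theta^2\le4\rho\alpha^2\le\frac4{25}<\frac16 .
$$
Thus $\cos(2\pi(r_{jk}+r_{ks}-d))\ge1/2$. Moreover $r_{jk}\le5\rho$, and so
$$
|a_{jl}|\ge\mathrm{Re}\big(e^{-2\pi id}a_{jl}\big)\ge\frac{220}{\sqrt\rho}\cdot\frac{\rho^{3/2}}{22}\cdot\frac1{10\rho}=1 .
$$
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:signs}]
Draw all signs independently and uniformly, and reveal them to the receivers. Fix $j$, and choose $l$ with $|a_{jl}|\ge1$. Given the other signs in a slot, the gain $G_j=\sum_{l'}\sigma_{l'}a_{jl'}$ is equally likely to be $b+a_{jl}$ or $b-a_{jl}$, for some $b\in\mathbb C$. Since
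$$
|b+a_{jl}|+|b-a_{jl}|\ge2|a_{jl}|\ge2,
$$
we have $|G_j|\ge1$ with probability at least $1/2$. The channel from $U$ to $(Y_j,\sigma)$ is memoryless, and for $U\sim\mathcal{CN}(0,0.9)$ its mutual information is
$$
\EE\log_2\big(1+0.9\,|G_j|^2\big)\ge\tfrac12\log_21.9>\tfrac13 .
$$
Shannon's random coding theorem \cite{Gal} states that on a memoryless channel, a codebook with i.i.d.\ symbols and rate below the mutual information has vanishing average error probability. Draw one codebook with i.i.d.\ $\mathcal{CN}(0,0.9)$ symbols for all receivers. By the union bound, the probability that some receiver errs tends to $0$. Now replace every codeword of energy greater than $T$ by zero. By the law of large numbers, this affects the transmitted word with vanishing probability. Finally, fix a realization of the signs and of the codebook whose error probability is at most the average.
\end{proof}

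\begin{proof}[Proof of Lemma \ref{lem:crowd}]
A given unit square holds $t$ or more nodes with probability at most $\binom ntn^{-t}\le1/t!$. For $t=\lceil\log n\rceil$, this is $O(n^{-p})$ for every $p$. Only $O(n)$ squares meet $Q$, which proves the first claim.

For the second, let $D_k$ be the number of $j<k$ with $r_{jk}\le1/4$, so that $\sum_k\mu_k=n+2\sum_kD_k$. Put $D_k'=\min\{D_k,4\log n\}$. A disc of radius $1/4$ meets at most four grid squares, so $D_k=D'_k$ for all $k$ when the first claim holds. Also $\EE(D_k'\mid z_1,\dots,z_{k-1})\le\pi/16<1/5$. By the Azuma--Hoeffding inequality \cite{Az}, a sum of $n$ martingale differences of modulus at most $b$ exceeds $\lambda$ with probability at most $\exp(-\lambda^2/(2nb^2))$. Apply it to $D_k'-\EE(D_k'\mid z_1,\dots,z_{k-1})$, with $b=4\log n$ and $\lambda=n/20$. It shows that $\sum_kD_k'\le n/4$ with high probability.
\end{proof}

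\begin{proof}[Proof of Lemma \ref{lem:fourier}]
Let $L=2\sqrt n$ and $q=|\xi|$. In polar coordinates, the Jacobian cancels the factor $1/|z|$:
$$
\hat g(\xi)=2\int_0^\pi\!\!\int_0^Le^{2\pi ir(1-q\cos\theta)}\,dr\,d\theta,\qquad\text{so}\qquad|\hat g(\xi)|\le2\int_0^\pi\min\Big\{L,\frac1{\pi|1-q\cos\theta|}\Big\}\,d\theta .
$$
On $[\pi/2,\pi]$ we have $1-q\cos\theta\ge1$, so this range contributes at most $1$. Let $\theta_0=\arccos(1/\max\{q,1\})$. For $\theta\in[0,\pi/2]$,
$$
|1-q\cos\theta|\ge|\cos\theta_0-\cos\theta|=2\sin\frac{\theta+\theta_0}2\,\sin\frac{|\theta-\theta_0|}2\ge\frac2{\pi^2}(\theta-\theta_0)^2,
$$
where we used $\sin t\ge2t/\pi$ on $[0,\pi/2]$. Therefore
$$
|\hat g(\xi)|\le1+2\int_{\mathbb R}\min\{L,2/t^2\}\,dt=1+8\sqrt{2L}=1+16\,n^{1/4}.
$$
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:average}]
For a unit vector $\omega$, let
$$
\kappa=\EE\,e^{2\pi i\omega\cdot(u-v)}=\big|\EE\,e^{2\pi i\omega\cdot u}\big|^2 .
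$$
By rotation invariance, $\kappa$ does not depend on $\omega$. Since $|\omega\cdot u|\le1/8$, we have $1\ge\kappa\ge\cos^2(\pi/4)=1/2$.

Put $z=z_j-z_k$ and $w=u-v$, so that $|w|\le1/4$. If $|z|\le1$, then $|\tilde h_{jk}|\le4$ and $|F_{jk}|\le|B|^{-1}\int_{|\zeta|\le2}|\zeta|^{-1}d\zeta\lesssim1$, which gives the claim. If $|z|>1$, then $\tilde h_{jk}=g(z)$ and $0<|z+w|\le\sqrt{2n}+1/4\le2\sqrt n$. With $\omega=z/|z|$, Taylor's formula gives
$$
|z+w|=|z|+\omega\cdot w+O(|z|^{-1}),\qquad|z+w|^{-1}=|z|^{-1}+O(|z|^{-2}),
$$
with absolute constants. Hence $g(z+w)=g(z)\,e^{2\pi i\omega\cdot w}+O(|z|^{-2})$, and taking expectations gives $F_{jk}=\kappa\,\tilde h_{jk}+O(r_{jk}^{-2})$.
\end{proof}

\end{document}
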